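\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{fact*}{Fact}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qab}{\Q^{\rm ab}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
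\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hh}{\hat h}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Knr}{K_v^{\rm nr}}
\newcommand{\B}{{\rm (B)}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rec}{rec}

\title[Bogomolov property and semiabelian varieties]{Bogomolov property, Galois representations and semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amoroso and Terracini proved that the Weil height has a gap on the field cut out by the adelic Galois representation of an eigenform, if $a_p=0$ for a good prime $p$ subject to further conditions. We show, without the further conditions, that the canonical height of every semiabelian variety has a gap on this field. We also prove two results valid for all eigenforms: a gap for the N\'eron--Tate height of every simple abelian variety which degenerates outside the level, and a lower bound $c(\epsilon)d^{-\epsilon}$ for the Weil height, where $d$ is the degree over $\Qab$.
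\end{abstract}

\maketitle

\section{Introduction}

A field of algebraic numbers has the Bogomolov property, or property \B, if the Weil height $h$ is bounded below by a positive constant on its non-zero elements of infinite order. The name goes back to Bombieri and Zannier \cite{BZ}, who proved \B{} for Galois extensions with finite local degree at some prime. Other examples are $\Qab$ \cite{AD} and the maximal abelian extension $\KK^{\rm ab}$ of any number field \cite{AZ}; see \cite{ADZ} for a common generalization. Habegger \cite{Hab} added to the list the torsion field $\Q(\mathcal E_{\rm tors})$ of an elliptic curve $\mathcal E/\Q$.

The same question can be asked for other heights. Over $\KK^{\rm ab}$ it was settled by Baker and Silverman \cite{BS} for the N\'eron--Tate height of any abelian variety, and dynamical canonical heights are treated by Ferraguti and Pagano \cite{FP}. Over $\Q(\mathcal E_{\rm tors})$, Habegger \cite[Theorem 2]{Hab} obtained a gap for the N\'eron--Tate height of the curve $\mathcal E$ itself.

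In this paper a semiabelian variety $\cS$ over a number field $\KK$ is an extension of an abelian variety by a split torus. Its canonical height $\hh$, recalled in Section~\ref{sect:prelim}, is the Weil height if $\cS=\Gm$ and a N\'eron--Tate height if $\cS$ is abelian.

\begin{definition}
An algebraic extension $\LL/\KK$ has property \B{} for $\cS$ if $\hh$ is bounded below by a positive constant on the non-torsion points of $\cS(\LL)$.
\end{definition}

By an eigenform we mean a normalized Hecke eigenform $f=\sum a_nq^n\in S_k(\Gamma_1(N))$ of weight $k\geq2$. Let $\KK_f$ be its Hecke field and $\cO_f$ the ring of integers of $\KK_f$. Shimura and Deligne attach to $f$ representations
$$
\rho_{f,p}\colon G_\Q\longrightarrow\GL_2(\cO_f\otimes\Z_p),\qquad
\rho_f=\prod_p\rho_{f,p},\qquad \rho_f^{(p)}=\prod_{\ell\neq p}\rho_{f,\ell}.
$$
For a field $\FF\subseteq\Qb$ and a representation $\rho$, we write $\FF(\rho)$ for the field fixed by the kernel of $\rho|_{G_\FF}$. Amoroso and Terracini proposed the following (see \cite[Conjecture 1.2]{AT}, and \cite{Ter} for $\Gamma_1(N)$).

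\begin{conjecture}\label{conj}
For every eigenform $f$, the field $\Q(\rho_f)$ has property \B{} for $\Gm$.
\end{conjecture}

They proved it for forms on $\Gamma_0(N)$ having a prime $p$ with four properties:
\begin{itemize}
\item[$(P0)$] $p\nmid N$;
\item[$(P1)$] $a_p=0$;
\item[$(P2)$] the image of $\rho_{f,p}$ modulo $p$ is as large as its determinant allows;
\item[$(P3)$] $p\geq5$, and neither $p$ nor $(p+1)/2$ divides $k-1$.
\end{itemize}
This is \cite[Theorem 1.5]{AT}. It is deduced from their main result \cite[Theorem 1.4]{AT}: for such a prime, if $\FF/\Q$ is Galois, unramified at $p$ and has \B, then $\FF(\rho_{f,p})$ has \B.

Piras \cite{Pir} allowed a non-trivial nebentypus. Conti and Terracini \cite{CT} brought Sen's theorem into the subject and treated $p$-adic representations with large local image. Conti, Piras and Terracini \cite{CPT} proved the conjecture for a class of forms with rational coefficients which are supercuspidal at some prime. These results, surveyed in \cite{Ter}, concern the Weil height. Those on $\rho_f$ all need a prime $p$ of the following kind.

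\begin{assumption}\label{ass:main}
There is a finite extension $E/\Q_p$ such that the restriction of $\rho_f^{(p)}$ to $G_E$ is unramified and takes scalar values.
\end{assumption}

By the Cayley--Hamilton theorem, $(P0)$ and $(P1)$ imply this assumption, with $E$ the unramified quadratic extension. It also holds if $f$ is supercuspidal at $p$, by local-global compatibility (\cite{Car}; compare \cite[\S5]{CPT}).

Our first result extends \cite[Theorem 1.4]{AT} to semiabelian varieties. It makes no hypothesis on $f$ or $p$.

\begin{theorem}\label{teo:padic}
Let $f$ be an eigenform and $p$ a prime. Let $\cS$ be a semiabelian variety over a number field $\KK$, whose abelian quotient has semistable reduction above $p$. Then the largest subextension $\KK_0$ of $\KK(\rho_{f,p})/\KK$ unramified above $p$ is a number field. If $\FF/\KK$ is a Galois extension unramified above $p$ and $\FF\KK_0$ has property \B{} for $\cS$, then $\FF(\rho_{f,p})$ has property \B{} for $\cS$.
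\end{theorem}

If $\KK=\Q$ and $(P0)$--$(P3)$ hold, then $\KK_0=\Q$ by \cite[Proposition 5.1]{AT}, so the case $\cS=\Gm$ contains \cite[Theorem 1.4]{AT}. Enlarging $\KK$ and taking $\FF=\KK$, we also see that $\KK(\rho_{f,p})$ always has \B{} for every $\cS$. Our main result concerns the adelic representation.

\begin{theorem}\label{teo:main}
Let $f$ be an eigenform for which some prime satisfies Assumption~\ref{ass:main}, for instance a prime $p\nmid N$ with $a_p=0$. Then, for every number field $\KK$ and every semiabelian variety $\cS/\KK$, the field $\KK(\rho_f)$ has property \B{} for $\cS$.
\end{theorem}

Here $\cS$ need not be related to $f$, and its reduction at $p$ is arbitrary.

Assumption~\ref{ass:main} is restrictive: no such prime is known for Ramanujan's $\Delta$, for example. The next two theorems do without it.

\begin{theorem}\label{teo:deg}
Let $f$ be any eigenform, of level $N$. Let $\cA$ be an abelian variety over a number field $\KK$. Suppose that each simple factor of $\cA_{\Qb}$ fails to have potentially good reduction at some place not dividing $N$. Then $\KK(\rho_f)$ has property \B{} for $\cA$.
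\end{theorem}

Thus the elliptic analogue of Conjecture~\ref{conj} holds for every eigenform and every elliptic curve whose $j$-invariant is not integral over $\Z[1/N]$. For $f=\Delta$ this covers all elliptic curves with non-integral $j$-invariant.

\begin{theorem}\label{teo:eps}
Let $f$ be any eigenform, $\KK$ a number field and $\epsilon>0$. There is $c=c(f,\KK,\epsilon)>0$ such that
$$
h(\alpha)\geq c\,[\Qab(\alpha):\Qab]^{-\epsilon}
$$
for every non-zero $\alpha\in\KK\Qab(\rho_f)$ which is not a root of unity.
\end{theorem}

In particular Lehmer's conjecture holds in $\Q(\rho_f)$ for every $f$. Conjecture~\ref{conj} would follow from the case $\epsilon=0$. We do not prove that case, and the conjecture remains open for non-CM forms with no prime as in Assumption~\ref{ass:main}.

\medskip
\noindent{\bf Plan of the paper.}

Section~\ref{sect:prelim} recalls the canonical height and establishes two congruences on semiabelian varieties over local fields.

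Section~\ref{sect:dio} contains the lower bounds for the height. We first treat fields unramified at $p$, and then give a descent from a ramified tower to its unramified part. The descent follows the pattern of \cite{ADZ}, \cite{Hab} and \cite[Proposition 3.4]{AT}.

Sections~\ref{sect:local} and~\ref{sect:normal} check the hypotheses of this descent for $\rho_{f,p}$. As in \cite{CT}, ramification is controlled by Sen's theorem. The main new difficulty is that we do not know which $p$-power torsion points of $\cS$ are defined over $\FF(\rho_{f,p})$. We use Hodge--Tate weights to construct a central operator which kills all of them.

The theorems are proved in Section~\ref{sect:proofs}. Theorem~\ref{teo:eps} is independent of the others; it combines the method of Amoroso and Masser \cite{AM} with a lemma on profinite groups, proved in Appendix~\ref{app}.

\section{Notations and preliminary results}\label{sect:prelim}

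Global fields are written $\FF,\KK,\LL,\dots$ and local fields $E,K,L,\dots$. We fix a number field $\KK$, a prime $p$ and a semiabelian variety
$$
0\longrightarrow\Gm^t\longrightarrow\cS\overset{\pi}{\longrightarrow}\cA\longrightarrow0
$$
over $\KK$. Until the end of Section~\ref{sect:normal} we assume that $\cA$ has semistable reduction above $p$. The group $G_\KK$ carries its Haar probability measure.

For each place $v\mid p$ of $\KK$ we fix an embedding $\iota_v\colon\Qb\to\Qb_p$ inducing $v$. It identifies $G_{K_v}$ with a subgroup of $G_\KK$. We write $e_v$ for the ramification index of the completion $K_v$ over $\Q_p$, and $\Knr$ for its maximal unramified extension. The valuation of $\Qb_p$ is normalized by $\ord(p)=1$.

\subsection*{The canonical height}
We refer to \cite{CL} for the following construction. The variety $\cS$ is the fibre product over $\cA$ of the $\Gm$-torsors of $t$ rigidified line bundles $\mathcal Q_i\in{\rm Pic}^0(\cA)$. At each place $w$ these bundles have canonical metrics, and
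$$
\lambda_w(x)=(\log\|x_1\|_w,\dots,\log\|x_t\|_w)\in\R^t
$$
is a continuous homomorphism on local points. On $\Gm^t$ it equals $(\log|x_i|_w)_i$. Let $\hh_\cA$ be the N\'eron--Tate height of a symmetric ample line bundle on $\cA$. For $x$ defined over a number field $\KK'\supseteq\KK$ we put
\begin{equation}\label{eq:height}
\hh(x)=\hh_\cA(\pi x)+\frac12\sum_w\frac{[\KK'_w:\Q_w]}{[\KK':\Q]}\,\|\lambda_w(x)\|_1,
\end{equation}
where $w$ runs over the places of $\KK'$.

This function is even and $G_\KK$-invariant, and $\hh^{1/2}$ is subadditive. Hence, for $b_i\in\Z$ and $g_i\in G_\KK$,
\begin{equation}\label{eq:triangle}
\hh\Big(\sum b_i\,g_ix\Big)\leq\Big(\sum|b_i|\Big)^2\hh(x).
\end{equation}
The functions $\|\lambda_w\|_1$ are local heights for the boundary divisor of $\cS$ in the fibre product of the $\mathbb P(\cO\oplus\mathcal Q_i)$, and this divisor is relatively ample over $\cA$. So there are an immersion $\cS\hookrightarrow\mathbb P^\nu$ over $\KK$ and a constant $C_0>0$ such that the projective Weil height satisfies
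\begin{equation}\label{eq:weil}
h_{\mathbb P}(x)\leq C_0(\hh(x)+1).
\end{equation}
We choose coordinates in which the origin is $(1:0:\dots:0)$. By Northcott's theorem, $\hh$ vanishes exactly on the torsion points, and number fields have \B{} for $\cS$.

Let $\cP$ be the set of polynomials in $\Z[X]$ which vanish at no root of unity.

\begin{lemma}\label{lem:poly}
Let $Q\in\cP$, $g\in G_\KK$ and $x\in\cS(\Qb)$. If $Q(g)x$ is torsion, so is $x$.
\end{lemma}
\begin{proof}
We have $g^nx=x$ for some $n\geq1$, and the ideal $(Q,X^n-1)$ of $\Z[X]$ contains a non-zero integer.
\end{proof}

\subsection*{Uniformization}
Let $v\mid p$ and let $r$ be the toric rank of the reduction of $\cA$ at $v$. Choose a finite unramified extension $E_v/K_v$ over which the toric part of this reduction splits. Raynaud's uniformization (see \cite[\S1]{BL} and, in the semiabelian case, \cite[\S1]{BX}) provides an extension of group schemes over $\cO_{E_v}$
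$$
0\longrightarrow\Gm^{t+r}\longrightarrow\tS\longrightarrow\cB\longrightarrow0,
$$
with $\cB$ an abelian scheme, and a rigid analytic homomorphism $u\colon\tS_{E_v}\to\cS_{E_v}$. For every algebraic extension $L/E_v$, the map $u$ induces an isomorphism $\tS(L)/M\simeq\cS(L)$, where $M\subset\tS(E_v)$ is a lattice of rank $r$. Since $\tS(\cO_L)$ surjects onto $\cB(\cO_L)=\cB(L)$,
\begin{equation}\label{eq:decomp}
\tS(L)=(L^\times)^{t+r}\cdot\tS(\cO_L).
\end{equation}
The valuation on the torus therefore extends to a homomorphism $\val\colon\tS(L)\to\R^{t+r}$ with kernel $\tS(\cO_L)$. It maps $M$ isomorphically onto a discrete subgroup.

For $\delta>0$, let $\tS(\delta)$ be the group of integral $\Qb_p$-points of $\tS$ congruent to the origin modulo the ideal $\{\ord\geq\delta\}$. Put $\cS_v(\delta)=u(\tS(\delta))$. On the formal group, multiplication by $p$ is $pX$ plus terms of degree at least $2$. Hence
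\begin{equation}\label{eq:accel}
p\,\cS_v(\delta)\subseteq\cS_v\big(\min(2\delta,\delta+1)\big).
\end{equation}

\begin{lemma}\label{lem:inertia}
Let $L/E_v$ be a Galois extension, $\sigma\in\Gal(L/E_v)$, $e\geq1$ an integer and $\delta>0$. Suppose that $\ord(\sigma a-a)\geq\delta$ for $a\in\cO_L$ and $\ord((\sigma a/a)^e-1)\geq\delta$ for $a\in L^\times$. Then $e(\sigma x-x)\in\cS_v(\delta)$ for all $x\in\cS(L)$.
\end{lemma}
\begin{proof}
Lift $x$ to $\tS(L)$ and decompose the lift by \eqref{eq:decomp}. The first hypothesis deals with the integral factor, and the second with the toric factor.
\end{proof}

When $e=1$, the second hypothesis implies the first.

\begin{lemma}\label{lem:frob}
Let $\phi\in G_{E_v}$ induce the $q$-th power map on the residue field, with $q>1$. There are $\eta>0$ and $\Phi\in\cP$ such that every $x\in\cS(\Knr)$ satisfies
$$
\|\lambda_v(x)\|_1\geq\eta\qquad\text{or}\qquad\Phi(\phi)x\in\cS_v(1/e_v).
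$$
\end{lemma}
\begin{proof}
Put $U=u(\tS(\cO_{\Knr}))$. The group $Y=\cS(\Knr)/U$ is isomorphic to $e_v^{-1}\Z^{t+r}/\val(M)$, so it is finitely generated of rank $t$. Since $U$ is a union of compact groups, $\lambda_v$ factors through $Y$. Its image contains $\lambda_v((K_v^\times)^t)$, a lattice in $\R^t$. Hence $\lambda_v(Y)$ is a lattice and the kernel of $\lambda_v$ on $Y$ is finite, say of order $e$. So there is $\eta>0$ such that $\|\lambda_v(x)\|_1<\eta$ implies $ex\in U$.

Let $\Phi_\cB$ be the characteristic polynomial of the $q$-Frobenius of the special fibre of $\cB$. The operator $\Phi_\cB(\phi)$ maps $\tS(\overline{\FF}_p)$ into the torus, which is killed by $\phi-q$. We may thus take $\Phi=e(X-q)\Phi_\cB$. Its roots have absolute value $q$ or $\sqrt q$, so $\Phi\in\cP$.
\end{proof}

\section{Diophantine results.}\label{sect:dio}

The basic tool is Liouville's inequality, combined with the acceleration device of \cite[Lemma 2.1]{ADZ}.

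\begin{lemma}\label{lem:liouville}
For all $\delta,\theta>0$ there is a power $P$ of $p$ with the following property. Let $z\in\cS(\Qb)$ and $v\mid p$, and suppose that the set of $g\in G_\KK$ with $\iota_v(gz)\in\cS_v(\delta)$ has measure at least $\theta$. Then $Pz=0$ or $\hh(z)\geq P^{-2}$.
\end{lemma}
\begin{proof}
Put $R=2C_0[\KK:\Q]/\theta$. By \eqref{eq:accel} and the continuity of $u$, we can choose $P$ such that, for every $v\mid p$, all points of $P\cS_v(\delta)$ have the form $(1:\xi_1:\dots:\xi_\nu)$ with $|\xi_i|_p\leq\exp(-R)$.

Suppose $Pz\neq0$. Then $Pz=(1:\xi_1:\dots:\xi_\nu)$ with algebraic $\xi_i$, one of which, say $\xi$, is not zero. We have $|\iota_v(g\xi)|_p\leq\exp(-R)$ on a set of measure at least $\theta$. The places above $v$ therefore contribute at least $\theta R/[\KK:\Q]=2C_0$ to $h(1/\xi)$. By \eqref{eq:weil} and \eqref{eq:triangle},
\[
2C_0\leq h(\xi)\leq h_{\mathbb P}(Pz)\leq C_0\big(P^2\hh(z)+1\big).\qedhere
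\]
\end{proof}

The next two propositions deal with unramified extensions. The first is a version of \cite[Proposition 3.1]{AT}, in which the characteristic polynomial of Frobenius is used as in \cite{BS}.

\begin{proposition}\label{prop:central}
Let $\FF/\KK$ be a Galois extension unramified at a place $v\mid p$. If a positive power of a Frobenius element at $v$ is central in $\Gal(\FF/\KK)$, then $\FF$ has property \B{} for $\cS$.
\end{proposition}
\begin{proof}
Choose a positive power $\phi$ of a Frobenius lift which lies in $G_{E_v}$ and is central in $\Gal(\FF/\KK)$. Take $\eta$ and $\Phi$ from Lemma~\ref{lem:frob}. Let $x\in\cS(\FF)$ be non-torsion. All the points $\iota_v(gx)$ lie in $\cS(\Knr)$.

If $\|\lambda_v(\iota_v(gx))\|_1\geq\eta$ on a set of measure at least $1/2$, then \eqref{eq:height} gives $\hh(x)\geq\eta/(4[\KK:\Q])$. Otherwise put $z=\Phi(\phi)x$, which is non-torsion by Lemma~\ref{lem:poly}. As $\phi$ is central, $gz=\Phi(\phi)gx$. Thus $\iota_v(gz)\in\cS_v(1/e_v)$ on a set of measure at least $1/2$. Lemma~\ref{lem:liouville} bounds $\hh(z)$ from below, and then \eqref{eq:triangle} bounds $\hh(x)$ from below.
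\end{proof}

The second is a consequence of equidistribution. The argument is that of Baker and Petsche \cite{BP} for elliptic curves and of Gubler \cite{Gub07} for totally degenerate abelian varieties.

\begin{proposition}\label{prop:degenerate}
Suppose that $\cS=\cA$ is geometrically simple and has toric rank $r\geq1$ at a place $v\mid p$. Then every Galois extension $\FF/\KK$ unramified at $v$ has property \B{} for $\cA$.
\end{proposition}
\begin{proof}
Suppose that $x_n\in\cA(\FF)$ and $0<\hh(x_n)\to0$. By Zhang's theorem \cite{Zha}, an irreducible subvariety in which the points of height at most $\epsilon$ are dense for every $\epsilon>0$ is a torsion coset. Since $\cA$ is simple, induction on the dimension shows that a proper closed subset contains only finitely many points of small enough height. It therefore contains $x_n$ for only finitely many $n$.

By Yuan's theorem \cite[Theorem 3.1]{Yua}, the Galois orbits of such a sequence equidistribute to the canonical measure on the Berkovich space of $\cA$ at $v$. The map $\val$ induces a continuous map from this space to the real torus $\R^r/\val(M)$, which sends the canonical measure to the Haar measure \cite[Corollary 7.3]{Gub10}. But all conjugates of the $x_n$ lie in $\cA(\Knr)$, so they map into the finite set $e_v^{-1}\Z^r/\val(M)$. This is a contradiction.
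\end{proof}

We now turn to ramified towers. Let $\LL/\KK$ be a Galois extension with group $\Omega$. For $v\mid p$, let $I_v\subseteq\Omega$ be the inertia group defined by $\iota_v$. We identify it with $\Gal(\Knr\iota_v(\LL)/\Knr)$.

\begin{assumption}\label{ass:ram}
There are a decreasing sequence $(\Omega_n)_{n\geq n_0}$ of open normal subgroups of $\Omega$ with trivial intersection, integers $j\geq1$ and $n_1\geq n_0+j$, and constants $\delta,C>0$ with the following properties. Put $\LL_n=\LL^{\Omega_n}$ and $L_{v,n}=\Knr\iota_v(\LL_n)$. Then, for every $n>n_1$:
\begin{itemize}
\item[(a)] $\ord(\sigma a/a-1)\geq\delta$ for all $v\mid p$, $\sigma\in I_v\cap\Omega_{n-j}$ and $a\in L_{v,n}^\times$;
\item[(b)] $[\Omega_{n-j}:\Omega_n]\leq C$;
\item[(c)] $\Omega_{n-1}$ is contained in the group generated by $\Omega_n$ and the $\Omega$-conjugates of the groups $I_v\cap\Omega_{n-j}$, for $v\mid p$.
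\end{itemize}
\end{assumption}

Let $\FF/\KK$ be a Galois extension unramified above $p$. Restriction identifies $\Gal(\FF\LL/\FF)$ with the normal subgroup $\Gal(\LL/\FF\cap\LL)$ of $\Omega$, compatibly with conjugation by $G_\KK$. We let this subgroup act on $\FF\LL$ accordingly. It contains every $I_v$. As $\iota_v(\FF)\subseteq\Knr$, the global and local actions of $I_v$ agree.

\begin{assumption}\label{ass:centre}
We have $\FF\cap\LL\subseteq\LL_{n_0}$. There are an element $\tau$ of the centre of $\Omega_{n_0}$ and a polynomial $Q\in\cP$ such that $Q(\tau)$ kills $\cS(\FF\LL)[p^\infty]$.
\end{assumption}

\begin{proposition}\label{prop:machine}
Suppose that Assumptions~\ref{ass:ram} and~\ref{ass:centre} hold. Let $\KK_0$ be the largest subextension of $\LL/\KK$ unramified above $p$. If $\FF\KK_0$ has property \B{} for $\cS$, then so does $\FF\LL$.
\end{proposition}
\begin{proof}
Let $x\in\cS(\FF\LL)$ be non-torsion and put $y=Q(\tau)x$. By Lemma~\ref{lem:poly}, $y$ is non-torsion. By \eqref{eq:triangle}, it is enough to bound $\hh(y)$ from below.

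\begin{fact*}
If $\sigma\in\Omega_{n_0}$ and $\sigma y-y$ is killed by a power of $p$, then $\sigma y=y$.
\end{fact*}

Indeed $\sigma$ commutes with $\tau$, so $\sigma y-y=Q(\tau)(\sigma x-x)$. By Lemma~\ref{lem:poly}, $\sigma x-x$ is a torsion point of $\cS(\FF\LL)$. Its $p$-primary component is killed by $Q(\tau)$. Hence $\sigma y-y$ has order prime to $p$, which proves the Fact.

Put $e=[\Omega:\Omega_{n_1}]$ and $\delta'=1/(e[\KK:\Q])$. Let $P$ be a power of $p$ which satisfies Lemma~\ref{lem:liouville} for both pairs $(\delta,1/C)$ and $(\delta',1/e)$. We may assume
\begin{equation}\label{eq:small}
\hh(y)<(2eP)^{-2}.
\end{equation}

We first show that $\Omega_{n_1}$ fixes $y$. Let $n\geq n_1$ be minimal with $y\in\cS(\FF\LL_n)$, and suppose $n>n_1$. Let $\sigma$ be conjugate in $\Omega$ to some $\sigma_0\in I_v\cap\Omega_{n-j}$, and put $z=\sigma y-y$. By (b), the class of $\sigma$ in $\Omega/\Omega_n$ has at most $C$ conjugates. So the set of $g\in G_\KK$ with $g\sigma g^{-1}\in\sigma_0\Omega_n$ has measure at least $1/C$. For these $g$ we have
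$$
gz=\sigma_0(gy)-gy,
$$
because $gy\in\cS(\FF\LL_n)$. Since $\iota_v(gy)\in\cS(L_{v,n})$, condition (a) and Lemma~\ref{lem:inertia} give $\iota_v(gz)\in\cS_v(\delta)$. Now $\hh(z)\leq4\hh(y)<P^{-2}$, so $Pz=0$ by Lemma~\ref{lem:liouville}. By the Fact, $\sigma y=y$. Condition (c) then shows that $\Omega_{n-1}$ fixes $y$, against the minimality of $n$.

Next let $\sigma$ be conjugate to an arbitrary element $\sigma_0\in I_v$. The extension $L_{v,n_1}/\Knr$ is totally ramified of degree dividing $e$, so its maximal ideal $\mathfrak m$ lies in $\{\ord\geq\delta'\}$. Its Galois group acts trivially on the residue field. Hence, for $a\in L_{v,n_1}^\times$, the map $\gamma\mapsto\gamma a/a\bmod\mathfrak m$ is a character of this group, and $(\sigma_0a/a)^e\equiv1\bmod\mathfrak m$. Thus Lemma~\ref{lem:inertia} applies to $\sigma_0$, $e$ and $\delta'$.

Put $z=e(\sigma y-y)$. As before, $\iota_v(gz)\in\cS_v(\delta')$ whenever $g\sigma g^{-1}\in\sigma_0\Omega_{n_1}$, and this happens on a set of measure at least $1/e$. By \eqref{eq:small} and Lemma~\ref{lem:liouville}, $Pz=0$.

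So $ePy$ is fixed by all conjugates of all the $I_v$. These generate $\Gal(\LL/\KK_0)$ topologically. Hence $ePy$ is a non-torsion point of $\cS(\FF\KK_0)$. Its height is bounded below by hypothesis, and $\hh(y)\geq(eP)^{-2}\hh(ePy)$.
\end{proof}

\section{The local representation at $v\mid p$.}\label{sect:local}

Fix an eigenform $f$ and let $\LL=\KK(\rho_{f,p})$. We regard $\Omega=\Gal(\LL/\KK)$ as a closed subgroup of $\GL_m(\Z_p)$, where $m=2[\KK_f:\Q]$. Put
$$
\Omega_n=\Omega\cap(1+p^n\M_m(\Z_p)),
$$
and define $\LL_n$ and $L_{v,n}$ as in Assumption~\ref{ass:ram}. For $n>j$ we have
\begin{equation}\label{eq:index}
[\Omega_{n-j}:\Omega_n]\leq p^{m^2j}.
\end{equation}
Let $\fg$ and $\ii_v$ be the Lie algebras of $\Omega$ and $I_v$, and let $\fg^\circ$ and $\ii_v^\circ$ be their intersections with $\M_m(\Z_p)$. There is $n_0\geq2$ such that
\begin{equation}\label{eq:exp}
\Omega_n=\exp(p^n\fg^\circ),\qquad I_v\cap\Omega_n=\exp(p^n\ii_v^\circ)\qquad(n\geq n_0).
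\end{equation}

Over $\Qb_p$, the representation $\rho_{f,p}$ is a direct sum of two-dimensional representations $\rho_\kappa$, indexed by the embeddings $\kappa\colon\KK_f\to\Qb_p$. We use only two of their properties: they are semisimple \cite[Theorem 2.3]{Rib77}, and they are Hodge--Tate at $p$ with weights $0$ and $k-1$ \cite{Fal}.

\begin{lemma}\label{lem:lie}
The Lie algebra $\fg$ is reductive, and it is spanned by the $\Omega$-conjugates of the $\ii_v$, for $v\mid p$. In particular, the largest subextension $\KK_0$ of $\LL/\KK$ unramified above $p$ is a number field.
\end{lemma}
\begin{proof}
The restriction of $\rho_{f,p}$ to any open normal subgroup of $G_\Q$ is semisimple. So $\fg$ has a faithful semisimple representation and is reductive. Let $\fn$ be the span of the conjugates of the $\ii_v$. It is an ideal of $\fg$.

Let $\fs$ be a non-abelian simple ideal of $\fg\otimes\Qb_p$. Some $d\rho_\kappa$ is non-zero on $\fs$, and so maps it onto $\mathfrak{sl}_2$. The centre and the other simple ideals commute with $\fs$, hence $d\rho_\kappa$ maps them to scalars. On the other hand $d\rho_\kappa(\ii_v)$ is not scalar. Otherwise an open subgroup of inertia would act trivially on ${\rm ad}\,\rho_\kappa$, which has the non-zero Hodge--Tate weight $k-1$. Thus the ideal $\fn\otimes\Qb_p$ has a non-zero component in $\fs$, and so contains $\fs$. This proves $\fn\supseteq[\fg,\fg]$.

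Suppose $\fn\neq\fg$, and choose a non-zero linear form $l\colon\fg\to\Q_p$ vanishing on $\fn$. Then $l\circ\log$ is a non-zero homomorphism on $\Omega_{n_0}$. By \eqref{eq:exp}, it vanishes on all inertia groups of $\LL/\LL_{n_0}$ above $p$. It defines a $\Z_p$-extension of the number field $\LL_{n_0}$ unramified above $p$, and by class field theory no such extension exists. Hence $\fn=\fg$.

Finally, the Lie algebra of $\Gal(\LL/\KK_0)$ contains $\fn$, so this subgroup is open in $\Omega$.
\end{proof}

We enlarge $n_0$ so that $\KK_0\subseteq\LL_{n_0}$. The next lemma is a variant of \cite[Proposition 1.3]{CT}.

\begin{lemma}\label{lem:sen}
For every $j\geq1$ there is $\delta>0$ such that condition {\rm(a)} of Assumption~\ref{ass:ram} holds for all large $n$.
\end{lemma}
\begin{proof}
Fix $v\mid p$. We apply Sen's theorem (\cite{Sen}; see also \cite[\S2]{CPT}) over the completion of $\Knr$. It gives $c>0$ such that the upper ramification groups satisfy
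$$
I_v^{\,ne_v+c}\subseteq I_v\cap\Omega_n\subseteq I_v^{\,ne_v-c}
$$
for all large $n$. Put $s=(n-j)e_v-c$ and $j'=j+\lceil(2c+1)/e_v\rceil$. For large $n$ we have $s\geq1$ and
$$
I_v\cap\Omega_{n-j}\subseteq I_v^{\,s},\qquad I_v^{\,s-1}\subseteq\Omega_{n-j'}.
$$
Let $J=\Gal(L_{v,n}/\Knr)=I_v/(I_v\cap\Omega_n)$. The second inclusion and \eqref{eq:index} give $|J^{s-1}|\leq p^{m^2j'}$. Herbrand's function thus satisfies
$$
\psi_J(s)=\int_0^s[J:J^{w}]\,dw\geq[J:J^{s-1}]\geq p^{-m^2j'}|J|.
$$
By the first inclusion, any $\sigma\in I_v\cap\Omega_{n-j}$ maps into the lower ramification group $J_i$, where $i=\lceil\psi_J(s)\rceil\geq1$. So $\sigma a/a-1$ lies in the $i$-th power of the maximal ideal for every $a\in L_{v,n}^\times$. A uniformizer has valuation $1/(e_v|J|)$, whence $\ord(\sigma a/a-1)\geq p^{-m^2j'}/e_v$. We take the minimum of these bounds over $v$.
\end{proof}

We now construct the central element.

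\begin{proposition}\label{prop:centre}
Assumption~\ref{ass:centre} holds for every Galois extension $\FF/\KK$ unramified above $p$.
\end{proposition}
\begin{proof}
Put $\KK'=\LL_{n_0}$. We have $\FF\cap\LL\subseteq\KK_0\subseteq\KK'$, so
$$
\Gamma:=\Gal(\FF\LL/\KK')=\Gal(\FF\KK'/\KK')\times\Omega_{n_0}.
$$
The inertia groups above $p$ lie in the second factor.

Let $T$ be the $p$-adic Tate module of the group $\cS(\FF\LL)$. Let $W$ be an irreducible constituent of the $\Gamma$-module $T\otimes\Qb_p$, and put $\chi=\det W$. As a representation of $G_{\KK'}$, the space $W$ is either the cyclotomic character $\varepsilon$ or a constituent of $T_p\cA\otimes\Qb_p$. It is therefore Hodge--Tate above $p$, with weights in $\{0,1\}$ if $\varepsilon$ has weight $1$.

Normalize the reciprocity map $\rec\colon(\cO_{\KK'}\otimes\Z_p)^\times\to G_{\KK'}^{\rm ab}$ so that $\varepsilon\circ\rec$ is the norm. By a theorem of Tate \cite[Ch.~III, Appendix]{Ser}, Hodge--Tate characters are locally algebraic. That is, for $a$ close to $1$,
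$$
\chi(\rec a)=\prod_{\iota\colon\KK'\to\Qb_p}\iota(a)^{n_\iota},
$$
where the integers $n_\iota\geq0$ are the Hodge--Tate weights of $\chi$.

These weights are not all zero. If they were, $\log\chi$ would be unramified above $p$, hence zero by class field theory, and the values of $\chi$ would be roots of unity. But the value of $\chi$ on a Frobenius element at a place of good reduction not above $p$ is a Weil number of positive weight.

Choose a rational integer $b>1$ which is $p$-adically close enough to $1$ for all the constituents $W$. The image of $\rec b$ in $\Gamma^{\rm ab}$ is represented by a product $\gamma$ of inertia elements above $p$. So $\gamma\in\Omega_{n_0}$, and for each $W$ the number $\chi(\gamma)$ is a positive power of $b$.

Since $\fg$ is reductive, we can write $\log\gamma=Z+Y$ with $Z$ central in $\fg$ and $Y\in[\fg,\fg]$. Take $s$ with $p^sZ\in p^{n_0}\fg^\circ$, and put $\tau=\exp(p^sZ)$. By \eqref{eq:exp}, $\tau$ is central in $\Omega_{n_0}$, hence in $\Gamma$. The differential of $\chi$ vanishes on $[\fg,\fg]$, so
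$$
\log\chi(\tau)=p^s\log\chi(\gamma).
$$
Thus $\chi(\tau)$ is a root of unity times a positive power of $b$. By Schur's lemma, $\tau$ acts on $W$ by a scalar whose $(\dim W)$-th power is $\chi(\tau)$. This scalar is algebraic and is not a root of unity.

It follows that some $Q_0\in\cP$ satisfies $Q_0(\tau)T=0$. Then $Q_0(\tau)$ kills $T\otimes\Q_p/\Z_p$, the maximal divisible subgroup of $\cS(\FF\LL)[p^\infty]$. This subgroup has finite index $e$, because $\cS(\Qb)[p^\infty]$ is a finite power of $\Q_p/\Z_p$. We take $Q=eQ_0$.
\end{proof}

\section{The normal closure lemma.}\label{sect:normal}

Under $(P0)$--$(P3)$, the conjugates of the last ramification group generate the whole last layer of the tower \cite[Proposition 5.1]{AT}. In general we obtain enough generators by going back a bounded number of layers.

\begin{proposition}\label{prop:normal}
The extension $\KK(\rho_{f,p})/\KK$ satisfies Assumption~\ref{ass:ram}.
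\end{proposition}
\begin{proof}
Let $\Lambda\subseteq\fg^\circ$ be the $\Z_p$-module spanned by the $\Omega$-conjugates of the $\ii_v^\circ$. By Lemma~\ref{lem:lie}, it contains $p^{j-1}\fg^\circ$ for some $j\geq1$.

For $n$ large and $X\in\fg^\circ$ we have $\exp(p^{n-j}X)\equiv1+p^{n-j}X\bmod p^n$. By \eqref{eq:exp}, the map $X\mapsto\exp(p^{n-j}X)$ then induces a group isomorphism
$$
\fg^\circ/p^j\fg^\circ\simeq\Omega_{n-j}/\Omega_n,
$$
which commutes with conjugation by $\Omega$. The subgroup generated by the conjugates of the $I_v\cap\Omega_{n-j}$ corresponds to the image of $\Lambda$. The subgroup $\Omega_{n-1}/\Omega_n$ corresponds to the image of $p^{j-1}\fg^\circ$. This proves (c) for large $n$. Condition (b) is \eqref{eq:index}, and (a) is Lemma~\ref{lem:sen}.
\end{proof}

\section{Proof of the main results.}\label{sect:proofs}

\begin{proof}[Proof of Theorem~\ref{teo:padic}]
The field $\KK_0$ is a number field by Lemma~\ref{lem:lie}. By Propositions~\ref{prop:centre} and~\ref{prop:normal}, we may apply Proposition~\ref{prop:machine} to $\LL=\KK(\rho_{f,p})$.
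\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Let $p$ and $E$ be as in Assumption~\ref{ass:main}. Enlarging $\KK$ only strengthens the statement. We may therefore assume that $\cA$ is semistable above $p$, and that every completion of $\KK$ above $p$ contains the Galois closure of $E/\Q_p$.

Put $\FF=\KK(\rho_f^{(p)})$. This extension of $\KK$ is unramified above $p$. Its Frobenius elements above $p$ are scalar, hence central. So $\FF\KK_0/\KK$ is Galois and unramified above $p$, and the $[\KK_0:\KK]$-th power of a Frobenius element is central in its Galois group. By Proposition~\ref{prop:central}, $\FF\KK_0$ has \B{} for $\cS$. By Theorem~\ref{teo:padic}, so does $\FF(\rho_{f,p})=\KK(\rho_f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:deg}]
After enlarging $\KK$, there is an isogeny from $\cA$ to a product of geometrically simple, semistable abelian varieties over $\KK$. The image of a non-torsion point $x$ has a non-torsion component, and the height of this component is at most a constant times $\hh(x)$. So we may assume that $\cA$ is geometrically simple and semistable, with positive toric rank at a place above a prime $p\nmid N$.

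The field $\FF=\KK(\rho_f^{(p)})$ is unramified over $\KK$ above $p$, and so is $\FF\KK_0$. Proposition~\ref{prop:degenerate} shows that $\FF\KK_0$ has \B{} for $\cA$. We conclude by Theorem~\ref{teo:padic}.
\end{proof}

For Theorem~\ref{teo:eps} we need two further results. The first is Delsinne's relative form \cite[Th\'eor\`eme 1.6]{Del} of a theorem of Amoroso and David \cite{ADa}. We use it with a weakened exponent: for every $n\geq1$ there is $c(n)>0$ such that multiplicatively independent algebraic numbers $\alpha_1,\dots,\alpha_n$ satisfy
\begin{equation}\label{eq:delsinne}
h(\alpha_1)\cdots h(\alpha_n)\geq c(n)\,[\Qab(\alpha_1,\dots,\alpha_n):\Qab]^{-2}.
\end{equation}

The second is the open image theorem of Momose and Ribet \cite{Rib85}, in the adelic form given by Loeffler \cite[Theorem 2.3.1]{Loe}. Let $f$ be an eigenform without CM. There are a subfield $\KK_1\subseteq\KK_f$ and a quaternion algebra $D$ over $\KK_1$ such that, if $\KK$ is large enough, $\rho_f(G_{\KK\Qab})$ is conjugate to a compact open subgroup of the finite adelic points of the norm one group $\SL_1(D)$.

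\begin{proof}[Proof of Theorem~\ref{teo:eps}]
Put $\MM=\KK\Qab(\rho_f)$. If $f$ has CM, then $\MM$ is abelian over a number field and has \B{} by \cite{AZ}. Suppose that $f$ has no CM. By the open image theorem, after enlarging $\KK$ we have
$$
H:=\Gal(\MM/\KK\Qab)=\prod_\ell H_\ell,\qquad H_\ell\subseteq\GL_m(\Z_\ell).
$$
Here $H_\ell\simeq\SL_2(\cO_{\KK_1}\otimes\Z_\ell)$ for almost all $\ell$, and for the other primes $H_\ell$ is an open pro-$\ell$ subgroup of $\SL_1(D\otimes\Q_\ell)$. Over a semilocal ring, $\SL_2$ is generated by elementary matrices. So each $H_\ell$ is generated by its pro-$\ell$ subgroups, and Lemma~\ref{lem:core} applies to $H$.

Every $H_\ell$ has a perfect Lie algebra, and almost every $H_\ell$ is a perfect group. Hence the closed commutator subgroup of any open subgroup of $H$ is open.

Fix an integer $n\geq6m^2/\epsilon$. Let $\alpha\in\MM^\times$ have infinite order, and put $d=[\Qab(\alpha):\Qab]$. The stabilizer of $\alpha$ in $H$ has index at most $d$. By Lemma~\ref{lem:core}, the $H$-conjugates of $\alpha$ generate an extension of $\Qab$ of degree at most $[\KK:\Q]\,d^{3m^2}$. If $n$ of them are multiplicatively independent, \eqref{eq:delsinne} gives
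$$
h(\alpha)^n\geq c(n)\,[\KK:\Q]^{-2}\,d^{-6m^2},
$$
which is a bound of the required form.

Otherwise the conjugates generate, modulo roots of unity, a free abelian group of rank less than $n$. The group $H$ acts on it through a finite quotient. This quotient has order at most $3^{n^2}$, since reduction modulo $3$ is injective on finite groups of integral matrices. By Lemma~\ref{lem:core}, the intersection $H^*$ of all open subgroups of index at most $3^{n^2}$ is open. It does not depend on $\alpha$, and $\sigma\alpha/\alpha$ is a root of unity for all $\sigma\in H^*$.

As $H$ fixes the roots of unity, $\sigma\mapsto\sigma\alpha/\alpha$ is a character of $H^*$. So $\alpha$ is fixed by the closed commutator subgroup of $H^*$, which is open. Thus $d$ is bounded in terms of $f$, $\KK$ and $\epsilon$, and \eqref{eq:delsinne} for the single number $\alpha$ finishes the proof.
\end{proof}

As in \cite{Hab}, a gap for the height has a consequence for the group of points.

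\begin{corollary}
Under the hypotheses of Theorem~\ref{teo:main}, the group $\cS(\KK(\rho_f))$ is free modulo torsion. The same holds for $\cA(\KK(\rho_f))$ under the hypotheses of Theorem~\ref{teo:deg}.
\end{corollary}
\begin{proof}
Replace $\hh_\cA$ by its square root in \eqref{eq:height}. This gives a homogeneous, subadditive function on the quotient by torsion, with a positive lower bound on non-zero elements. For a subgroup $Y$ of finite rank, it extends to a seminorm on $Y\otimes\R$. So $Y$ is discrete in $Y\otimes\R$, hence free. By Pontryagin's criterion, a countable torsion-free abelian group is free if all its subgroups of finite rank are free.
\end{proof}

\appendix
\section{On the open subgroups of a product of $\ell$-adic groups}\label{app}

The following lemma is a form of the classical comparison between the level and the index of a congruence subgroup (see \cite[Ch.~6]{LS}). We give a direct proof.

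\begin{lemma}\label{lem:core}
For each prime $\ell$, let $H_\ell$ be a closed subgroup of $\GL_m(\Z_\ell)$ topologically generated by its pro-$\ell$ subgroups. Put $H=\prod_\ell H_\ell$. Then every open subgroup $U\subseteq H$ of index at most $d$ contains an open normal subgroup of $H$ of index at most $d^{3m^2}$. For given $d$ there are only finitely many such $U$.
\end{lemma}
\begin{proof}
Call $g\in H_\ell$ an $\ell$-element if it lies in a pro-$\ell$ subgroup. For such $g$, the index of $U\cap\overline{\langle g\rangle}$ in $\overline{\langle g\rangle}$ is a power of $\ell$ not exceeding $d$. Let $\ell^{a_\ell}$ be its largest value, attained at $g_\ell$. A closed subgroup of $Z=\prod_\ell\overline{\langle g_\ell\rangle}$ is the product of its Sylow subgroups. Hence
$$
\prod_\ell\ell^{a_\ell}=[Z:Z\cap U]\leq d.
$$
Let $H'_\ell$ be the closed subgroup generated by the $\ell^{a_\ell}$-th powers of all $\ell$-elements of $H_\ell$. Then $H'=\prod H'_\ell$ is normal in $H$ and contained in $U$. If $a_\ell=0$, then $H'_\ell=H_\ell$.

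Suppose $a=a_\ell\geq1$. Put $H_{\ell,i}=H_\ell\cap(1+\ell^i\M_m(\Z_\ell))$. Let $V_i$ and $V'_i$ be the images of $H_{\ell,i}$ and $H'_\ell\cap H_{\ell,i}$ in $\M_m(\FF_\ell)$ under $1+\ell^iX\mapsto X$. For $i\geq2$ we have
$$
(1+\ell^iX)^\ell\equiv1+\ell^{i+1}X\pmod{\ell^{i+2}},
$$
so $V_i\subseteq V'_{i+a}$. For $n\geq a+2$ this gives
$$
[H_\ell:H'_\ell H_{\ell,n}]\leq[H_\ell:H_{\ell,2}]\prod_{i=2}^{n-1}\frac{|V_i|}{|V'_i|}
\leq\ell^{2m^2}\prod_{i=n-a}^{n-1}|V_i|\leq\ell^{3am^2}.
$$
Letting $n\to\infty$ and multiplying over $\ell$, we get $[H:H']\leq d^{3m^2}$. Finally, $H'$ depends only on the integer $\prod\ell^{a_\ell}\leq d$, and only finitely many subgroups of $H$ contain it.
\end{proof}

\end{document}
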